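# The Complex Point Source as a Wave Propagator: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser showed that the source of the Newtonian potential, displaced to a complex point, solves the Cauchy problem for the wave equation with non-analytic data. We derive this from two facts: the source reproduces harmonic functions, and it sees only Cauchy data. The first is Green's representation formula. The second follows from one integration by parts on a sphere. Polynomial approximation then gives the theorem, with the original definition of the source and the original smoothness hypothesis, in odd and even dimensions together. No solution formula for the wave equation is assumed. A supplementary assertion about analytic continuation in the original statement is false as printed, and we determine exactly when its conclusion holds.

## 1. Motivation and Background

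A point charge moved to an imaginary position appears in real space as a source spread over a disk or its rim. Kaiser [K99] proposed such sources as models of extended particles and found that they also propagate waves. His main result, Theorem 5 of [K99], concerns a function $f\in C^{k+2}(\mathbb R^{n+1})$ with $n=2k+1\ge3$. It says that the convolution $\tilde f(x,s+it)$ of $f$ with the complex source is the unique classical solution of the wave equation in $(x,t)$ with Cauchy data $f$ and $if_s$.

The original proof computes the source in oblate spheroidal coordinates. It regularizes a divergent integral by subtracting Taylor polynomials, evaluates the resulting singular moments, and converts the answer to cylindrical coordinates. The answer is then matched with the solution of the wave equation by spherical means, which is quoted from the literature.

The proof below needs no Taylor subtraction, moment evaluation, change to cylindrical coordinates or quoted solution formula. Its principle is that $h(x,it)$ solves the wave equation whenever $h$ is a harmonic polynomial, and that the Cauchy data of such polynomials are dense.

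In Section 2 we parametrize the spheroids by the unit sphere. In Section 3 we define the source and show that it reproduces harmonic functions. In Section 4 we show that it sees only Cauchy data. Section 5 combines the two facts.

One correction is necessary. The last sentence of [K99, Theorem 5] asserts that $\tilde f$ is the analytic continuation of $f$ in $s$ whenever there is one. This fails for $f=s^2$. We prove all the rest of the theorem, and show that $\tilde f$ is the analytic continuation exactly when $f$ is harmonic.

The definitions, the spheroids and the flux formula (6) are Kaiser's; see also his review [K03]. We rederive what we use. Passing from harmonic functions to waves is classical for analytic data [G64, R90]. Polynomial approximation of Cauchy data is also a known device, used for example in [KKTT12] in one space dimension. So is lowering the order of a singularity by integration by parts [GS64]. The contribution here is the recursion (8) and its use, together with harmonic polynomials, to identify the source.

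I know of no other proof of Kaiser's theorem. The nearest alternative is the Fourier derivation of the wave kernel as a boundary value of powers of $|x|^2+(\varepsilon\pm it)^2$ [T96, Chapter 3]. Yang and Wang [YW26] give an elementary version, which also uses a two-step recurrence, in their case for a scalar angular integral. That regularization differs from Kaiser's. Their agreement is not automatic, since the potential is not even locally integrable when $n\ge5$. We work directly with Kaiser's definition.

## 2. Complex Distance and Spheroids

Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Functions are complex-valued. We write
$$X=(x,s)\in\mathbb R^n\times\mathbb R,\qquad e=(0,1),\qquad \Delta=\Delta_x+\partial_s^2,\qquad D=x\cdot\nabla_x+s\,\partial_s .$$
The *complex length* of $Z\in\mathbb C^{n+1}$ is $\gamma(Z)=\sqrt{Z\cdot Z}$, with $\operatorname{Re}\gamma\ge0$.

Write points of the unit sphere $S^n$ as $\sigma=(\eta,\xi)$ with $\eta\in\mathbb R^n$. Let $\omega_{n+1}$ be its area and $d\sigma$ its surface measure, normalized to total mass 1. For $p>0$ put
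$$X_p(\sigma)=(R\eta,\;p\xi),\qquad R=\sqrt{1+p^2}.$$
This parametrizes the spheroid $E_p:\ |x|^2/R^2+s^2/p^2=1$. These spheroids are nested and fill the complement of the disk $E_0=\{s=0,\ |x|\le1\}$. Since $R^2(1-\xi^2)+(p\xi-i)^2=(p-i\xi)^2$, we have
$$\gamma(X_p(\sigma)-ie)=p-i\xi. \tag{1}$$
On $E_0$ we have $\operatorname{Re}\gamma(X-ie)=0$. Hence the set $\operatorname{Re}\gamma(X-ie)>\varepsilon$ is the exterior of $E_\varepsilon$.

The linear map $A=\operatorname{diag}(R,\dots,R,p)$ carries $S^n$ to $E_p$ and transforms vector area elements by $(\det A)A^{-T}$. With $\nu$ the outward unit normal of $E_p$, this gives
$$\nu\,dS=\omega_{n+1}R^n\,(p\eta/R,\ \xi)\,d\sigma=\omega_{n+1}R^n\,\partial_pX_p\,d\sigma. \tag{2}$$

## 3. Regularized Sources and Harmonic Functions

The *holomorphic potential* is
$$\phi(Z)=\frac{\gamma(Z)^{1-n}}{(1-n)\,\omega_{n+1}} .$$
For real $Z$ it is the fundamental solution of $\Delta$. Wherever $\operatorname{Re}\gamma>0$ it is holomorphic, and it is harmonic in $\operatorname{Re}Z$ because $\nabla\gamma\cdot\nabla\gamma=1$ and $\Delta\gamma=n/\gamma$.

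Let $\theta$ be the Heaviside function. For fixed $\operatorname{Im}Z$, Kaiser defines the following distributions in $\operatorname{Re}Z$:
$$\tilde\delta_\varepsilon=\Delta\big[\theta(\operatorname{Re}\gamma-\varepsilon)\,\phi\big],\qquad \tilde\delta=\lim_{\varepsilon\to0^+}\tilde\delta_\varepsilon. \tag{3}$$
The existence of the limit is proved in Section 4. The *extension* of a function $f$ on $\mathbb R^{n+1}$ is
$$\tilde f(Z)=\int\tilde\delta(X'-Z)\,f(X')\,dX'. \tag{4}$$
This is a convolution, since $\tilde\delta_\varepsilon(-Z)=\tilde\delta_\varepsilon(Z)$.

**Proposition 1.** *If $h$ is harmonic on $\mathbb R^{n+1}$, then $\tilde h$ is entire on $\mathbb C^{n+1}$ and equals $h$ on $\mathbb R^{n+1}$. In particular, $\tilde h(Z)=h(Z)$ for every harmonic polynomial.*

*Proof:* Fix $b>0$ and $\chi\in C_c^\infty$ with $\chi=1$ on $|X'|\le3b$. If $|Z|<b$ and $|X'|\ge3b$, then
$$\big(\operatorname{Re}\gamma(X'-Z)\big)^2\ge|X'-\operatorname{Re}Z|^2-|\operatorname{Im}Z|^2>b^2 .$$
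For $\varepsilon<b$, the truncation in (3) and the support of $\tilde\delta_\varepsilon(\cdot-Z)$ are therefore confined to the ball $|X'|<3b$. On that ball $\chi h=h$ and $\Delta(\chi h)=0$. Thus
$$\int\tilde\delta_\varepsilon(X'-Z)\,h(X')\,dX'=\int_{|X'|\ge3b}\phi(X'-Z)\,\Delta(\chi h)(X')\,dX'.$$
The right side is independent of $\varepsilon$ and holomorphic in $|Z|<b$. For real $Z$ it equals $h(Z)$, because $\phi$ is the fundamental solution. Since $b$ is arbitrary, the proposition follows. ∎

For general $f$, scaling reduces everything to one source. Put
$$\Lambda_\varepsilon=\tilde\delta_\varepsilon(\cdot-ie),\qquad \Lambda=\tilde\delta(\cdot-ie).$$
For real $t\ne0$, the substitution $X'=X+tY$ turns $\tilde\delta_\varepsilon(X'-X-ite)\,dX'$ into $\Lambda_{\varepsilon/|t|}(Y)\,dY$. Indeed, the factors $|t|^{1-n}$, $|t|^{-2}$ and $|t|^{n+1}$ coming from $\phi$, $\Delta$ and $dX'$ cancel. Hence
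$$\tilde f(x,s+it)=\big\langle\Lambda,\ f(X+t\,\cdot)\big\rangle. \tag{5}$$
Proposition 1 gives $\langle\Lambda,1\rangle=1$. So (5) also holds at $t=0$, where $\tilde\delta$ is the ordinary delta function.

Apply Green's identity to $\phi(\cdot-ie)$ and a test function $f$ in the exterior of $E_\varepsilon$. By (1) and (2),
$$\langle\Lambda_\varepsilon,f\rangle=\int_{E_\varepsilon}(f\,\partial_\nu\phi-\phi\,\partial_\nu f)\,dS
=R^n\int_{S^n}\Big[\frac{f(X_p)}{\gamma^{n}}+\frac{\partial_p\,f(X_p)}{(n-1)\gamma^{n-1}}\Big]_{p=\varepsilon}d\sigma. \tag{6}$$
As $\Lambda_\varepsilon$ is supported on $E_\varepsilon$, the function $f$ need not have compact support.

From now on $p=\varepsilon\in(0,1]$, so that
$$R^2=1+\varepsilon^2,\qquad \gamma=\varepsilon-i\xi,\qquad \xi=i(\gamma-\varepsilon).$$
For integers $m\ge0$ define
$$I_m(g)=\int_{S^n}\gamma^{-m}\,g(X_\varepsilon(\sigma))\,d\sigma .$$
Since $\partial_pf(X_p)=\varepsilon R^{-2}\,x\cdot\nabla_xf+\xi f_s$, equation (6) reads
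$$R^{-n}\langle\Lambda_\varepsilon,f\rangle=I_n(f)+\frac{i}{n-1}\,I_{n-2}(f_s)+\frac{\varepsilon}{n-1}\,I_{n-1}\big(R^{-2}x\cdot\nabla_xf-if_s\big). \tag{7}$$

## 4. The Singular Source

The gradient of $\xi$ on $S^n$ is the vector field $V=(-\xi\eta,\ 1-\xi^2)$, whose divergence on $S^n$ is $-n\xi$. Hence $\int VG\,d\sigma=n\int\xi G\,d\sigma$ for smooth $G$. By the chain rule,
$$V\gamma=-i(1-\xi^2),\qquad V(g\circ X_\varepsilon)=(\varepsilon g_s-\xi\,Dg)\big|_{X_\varepsilon} .$$
Taking $G=\gamma^{1-m}\,g\circ X_\varepsilon$ with $m\ge2$, we get
$$i(m-1)\int(1-\xi^2)\,\gamma^{-m}g\,d\sigma=\int\gamma^{1-m}\big[\xi\,(D+n)g-\varepsilon g_s\big]\,d\sigma ,$$
where $g$ and its derivatives are evaluated at $X_\varepsilon(\sigma)$. Now substitute $\xi=i(\gamma-\varepsilon)$ and $1-\xi^2=R^2-2\varepsilon\gamma+\gamma^2$. The result is
$$(m-1)R^2\,I_m(g)=I_{m-2}\big((D+n+1-m)g\big)+\varepsilon\,I_{m-1}(L_mg), \tag{8}$$
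where $L_m=i\partial_s-D+2m-2-n$. All that matters about $L_m$ is that it has order one and does not depend on $\varepsilon$.

To state the consequence, let $\mu$ be the following probability measure on the closed unit ball of $\mathbb R^n$. For odd $n$ it is the uniform measure on $S^{n-1}$. For even $n$ it is the image of $d\sigma$ under $(\eta,\xi)\mapsto\eta$. Let
$$P(\lambda)=\prod_{j=1}^{k-1}\Big(1+\frac{\lambda}{2j+1}\Big),$$
a polynomial of degree $k-1$ with $P(0)=1$.

**Proposition 2.** *The limit $\Lambda$ exists as a distribution, and*
$$\langle\Lambda,f\rangle=\int\Big[P(D)\big((D+1)f+if_s\big)\Big](\eta,0)\,d\mu(\eta). \tag{9}$$

*Proof:* We show that $T_m(g)=\lim_{\varepsilon\to0}I_m(g)$ exists for all smooth $g$. Clearly $T_0(g)=\int g(\eta,0)\,d\sigma$.

For $m=1$, note that $|X_\varepsilon(\sigma)-(\eta,0)|\le\varepsilon\le|\gamma|$. Replacing $g(X_\varepsilon)$ by $g(\eta,0)$ therefore changes $I_1(g)$ by at most $\sup_{|X|\le2}|\nabla g|\int\varepsilon|\gamma|^{-1}d\sigma$, which tends to 0 by bounded convergence. After this replacement, only the part of $1/\gamma$ that is even in $\xi$ contributes. It gives
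$$\frac{\omega_n}{\omega_{n+1}}\int_{-1}^1\frac{\varepsilon}{\varepsilon^2+\xi^2}\,(1-\xi^2)^{(n-2)/2}\,\bar g(\xi)\,d\xi\ \longrightarrow\ \frac{\pi\omega_n}{\omega_{n+1}}\,\bar g(0),$$
where $\bar g(\xi)$ is the mean of $g(\eta,0)$ over $|\eta|^2=1-\xi^2$. Thus, for either parity of $n$, the limit $T_{n-2k}(g)$ is a constant multiple of $\int g(\eta,0)\,d\mu$.

For $m\ge2$ use induction. The last term of (8) tends to 0, so $T_m$ exists and
$$T_m(g)=\frac1{m-1}\,T_{m-2}\big((D+n+1-m)g\big).$$
The last term of (7) also tends to 0. Hence
$$\langle\Lambda,f\rangle=T_n(f)+\frac{i}{n-1}T_{n-2}(f_s)=\frac1{n-1}\,T_{n-2}\big((D+1)f+if_s\big).$$
Another $k-1$ steps lead down to $T_{n-2k}$ and produce the factors $D+3,\dots,D+2k-1$. This proves (9) up to a constant factor, which is 1 because $\langle\Lambda,1\rangle=1$. ∎

By (9), $\Lambda$ has compact support and order at most $k$, so it acts on all of $C^k(\mathbb R^{n+1})$. This is how (4) is understood for functions of finite smoothness, as in [K99, Theorem 4].

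*Remark.* For $f\in C^{k+1}$ one may also take the limit (3) directly against $f$, with the same result. Let $\|\cdot\|_l$ be the $C^l$ norm on $|X|\le2$. For nonnegative integers $m,j,l$ we have, uniformly in $\varepsilon$,
$$\varepsilon^j|I_m(g)|\le C\|g\|_l\qquad\text{whenever } m\le j+2l .$$
If $m\le j$, this follows from $|\gamma|\ge\varepsilon$. Otherwise $l\ge1$, and we use induction on $m$. The case $m=1$ is contained in the proof above. For $m\ge2$, (8) reduces $(m,j,l)$ to $(m-2,j,l-1)$ and $(m-1,j+1,l-1)$. Now (7) gives $|\langle\Lambda_\varepsilon,f\rangle|\le C\|f\|_{k+1}$, so the convergence extends from smooth $f$ to $C^{k+1}$ by density.

## 5. Connection to the Wave Equation

Fix $s$ and write
$$v=f(\cdot,s),\qquad w=if_s(\cdot,s),\qquad Mv(x,t)=\int v(x+t\eta)\,d\mu(\eta).$$
On a function of the form $Y\mapsto g(X+tY)$, the operator $D$ acts as $t\partial_t$. Hence (5) and (9) give, for all real $t$,
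$$\tilde f(x,s+it)=U[v,w](x,t),\qquad U[v,w]:=P(t\partial_t)(t\partial_t+1)Mv+t\,P(t\partial_t)Mw. \tag{10}$$
We need only the form of this expression. It depends on $f$ through $v$ and $w$ alone, and it averages at most $k$ derivatives of $v$ and $k-1$ derivatives of $w$ over bounded sets.

**Theorem 1** (Kaiser). *Let $n\ge2$, $k=\lfloor n/2\rfloor$ and $f\in C^{k+2}(\mathbb R^{n+1})$. For each $s$, the function $u(x,t)=\tilde f(x,s+it)$ belongs to $C^2(\mathbb R^n\times\mathbb R)$ and is the unique $C^2$ solution of*
$$u_{tt}=\Delta_xu,\qquad u(x,0)=f(x,s),\qquad u_t(x,0)=if_s(x,s).$$

*Proof:* Give each space $C^l$ the topology of locally uniform convergence of derivatives up to order $l$. By (10), $U$ is a continuous map
$$C^{k+2}(\mathbb R^n)\times C^{k+1}(\mathbb R^n)\longrightarrow C^2(\mathbb R^n\times\mathbb R).$$
We must show that $u=U[v,w]$ satisfies
$$u_{tt}=\Delta_xu,\qquad u(\cdot,0)=v,\qquad u_t(\cdot,0)=w. \tag{11}$$
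These conditions are preserved under limits. By the Weierstrass theorem, polynomials are dense in every $C^l(\mathbb R^n)$. So we may assume that $v$ and $w$ are polynomials.

The finite sum
$$h(x,s)=\sum_{j\ge0}(-\Delta_x)^j\Big[\frac{s^{2j}}{(2j)!}\,v(x)-\frac{i\,s^{2j+1}}{(2j+1)!}\,w(x)\Big]$$
is then a harmonic polynomial with $h(\cdot,0)=v$ and $ih_s(\cdot,0)=w$. By (10) applied to $h$ at $s=0$, and by Proposition 1,
$$U[v,w](x,t)=\tilde h(x,it)=h(x,it).$$
This satisfies (11), because $-h_{ss}=\Delta_xh$.

Uniqueness is the usual energy argument. Let $u$ be a $C^2$ solution with zero data, and let $B_t=\{|x|\le b-t\}$ for $0\le t<b$. Then
$$\frac{d}{dt}\int_{B_t}\big(|u_t|^2+|\nabla_xu|^2\big)\,dx=\int_{\partial B_t}\big(2\operatorname{Re}(\bar u_t\,\partial_\nu u)-|u_t|^2-|\nabla_xu|^2\big)\,dS\le0 .$$
The energy starts at 0, so it stays 0. Since $b$ is arbitrary, $u=0$ for $t\ge0$. Reversing time covers $t\le0$. ∎

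We turn to analytic continuation. For $f(x,s)=s^2$, both $v$ and $w$ are constant in $x$, and (10) gives
$$\tilde f(x,s+it)=s^2+2ist\ne(s+it)^2\qquad(t\ne0).$$
So analyticity of $f$ does not make $\tilde f$ its continuation. The argument in [K99] needs the Cauchy–Riemann equation in a neighborhood of $t=0$, whereas the initial conditions supply it only at $t=0$. The correct statement is as follows.

**Theorem 2.** *For $f$ as in Theorem 1, the following are equivalent:*

*(a) For every $x$, the function $\tilde f(x,\cdot)$ is an analytic continuation of $f(x,\cdot)$ to a neighborhood of the real axis.*

*(b) $f$ is harmonic on $\mathbb R^{n+1}$.*

*In that case $\tilde f$ is entire.*

*Proof:* If (b) holds, Proposition 1 gives (a) and the last assertion. If (a) holds, then at $t=0$ holomorphy and Theorem 1 give $f_{ss}=-\partial_t^2\tilde f=-\Delta_xf$. ∎

Several other results of [K99] can now be read off.

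- **Huygens' principle and causality.** By (9), $\Lambda$ is supported on the rim of $E_0$ for odd $n$, and on $E_0$ for even $n$. So $u(x,t)$ depends only on the data near the sphere $|x'-x|=|t|$ in the first case, and on the ball it bounds in the second.

- **Spherical means.** Testing on powers of $t$ shows that $1\cdot3\cdots(2k-1)\;tP(t\partial_t)=(t^{-1}\partial_t)^{k-1}t^{2k-1}$ as operators. Thus (10) is the classical solution formula, obtained here as a conclusion.

- **The point-source limit** [K99, Theorem 1]. By (5) and (9), $|\tilde f(0,it)-f(0)|\le C|t|\,\|f\|_k$ for $|t|\le1$. Rotation invariance then gives $\tilde\delta(\cdot+iY)\to\delta$ as $Y\to0$, with no interchange of limits.

- **Descent** [K99, Theorem 3, whose proof is deferred there]. Let $n\ge3$, and let $f$ be smooth and independent of $x_n$. Its extensions formed in $n$ and in $n-1$ space dimensions solve the same Cauchy problem, so they coincide. Hence integrating the source over $x_n$ gives the source in one dimension less.

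## References

[G64] P. R. Garabedian, *Partial Differential Equations*, Wiley, 1964.

[GS64] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, Vol. I, Academic Press, 1964.

[K99] G. Kaiser, Complex-distance potential theory and hyperbolic equations, arXiv:math-ph/9908031.

[K03] G. Kaiser, Physical wavelets and their sources: Real physics in complex spacetime, arXiv:math-ph/0303027.

[KKTT12] K. V. Khmelnytskaya, V. V. Kravchenko, S. M. Torba and S. Tremblay, Wave polynomials, transmutations and Cauchy's problem for the Klein–Gordon equation, arXiv:1208.5984.

[R90] J. Ryan, Cells of harmonicity and generalized Cauchy integral formulae, *Proc. London Math. Soc.* 60 (1990), 295–318.

[T96] M. E. Taylor, *Partial Differential Equations I: Basic Theory*, Springer, 1996.

[YW26] M. Yang and X.-L. Wang, An elementary derivation of the fundamental solution of the wave equation in all dimensions, arXiv:2612.23578.
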